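# The optimal convergence radius in Byzantine-resilient distributed optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwaranancharoen and Sundaram proved that a class of Byzantine-resilient peer-to-peer gradient methods converges geometrically to a ball around the optimum. Their radius is at least $2\kappa r^*$, where $\kappa$ is the condition number and $r^*$ is the radius of the set of local minimizers. Each algorithm they cover also pays a price that grows with the dimension. They asked for the tight radius.

We first prove the sharp form of their theorem, which gains a factor of at least $\sqrt\kappa$. We then give an algorithm for every $(2F+1)$-robust directed graph that reaches exact consensus geometrically, with error at most $(K+3)r^*$ in every dimension, where $K=\frac12(\sqrt\kappa+1/\sqrt\kappa)$. Finally, we show that in dimension at least two the best possible worst-case error with consensus lies between $(K+1)r^*$ and $(K+\sqrt2)r^*$.

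## 1. Setting and previous results

We use the model of [1]. There are $N\ge2$ agents, communicating in synchronous rounds over a directed graph. An unknown nonempty set $\mathcal R$ of agents is *regular*. The others are Byzantine: they know everything and may send arbitrary, different messages to their neighbours. Every regular agent has at most $F$ Byzantine in-neighbours, where $F\ge1$.

A graph is *$(2F+1)$-robust* if, of any two disjoint nonempty vertex sets, one contains a vertex with at least $2F+1$ in-neighbours outside that set.

Each regular agent has a $\mu$-strongly convex cost $f_i:\mathbb R^d\to\mathbb R$ with $L$-Lipschitz gradient and minimizer $x_i^*$. The target is $x^*=\arg\min\sum_{i\in\mathcal R}f_i$. Let $r^*$ be the radius of the smallest ball containing all regular $x_i^*$. Unmarked norms and balls are Euclidean. Put
$$\kappa=\frac L\mu,\qquad \sigma=\frac{\kappa-1}{\kappa+1},\qquad K=\frac{\kappa+1}{2\sqrt\kappa}=\frac1{\sqrt{1-\sigma^2}}.$$

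### The theorem of Kuwaranancharoen and Sundaram

In their framework, agent $i$ filters its messages to obtain a point $\tilde x_i[k]$ and then takes a gradient step. They assume that, for some centre $c$ and some sequence $\varepsilon_k\to0$,
$$x_i[k+1]=\tilde x_i[k]-\alpha\nabla f_i(\tilde x_i[k]),\qquad
\|\tilde x_i[k]-c\|\le\sqrt\gamma\max_{j\in\mathcal R}\|x_j[k]-c\|+\varepsilon_k. \tag{1}$$
Let $r=\max_{i\in\mathcal R}\|x_i^*-c\|$, so that $r\ge r^*$. Their main theorem further assumes
$$\gamma\ge1,\qquad 0<\alpha\le 1/L,\qquad \gamma(1-\alpha\mu)<1. \tag{2}$$
For geometrically decaying $\varepsilon_k$, it shows that the states approach $B(x^*,2R^*)$, where
$$R^*=\frac{r\sqrt{\alpha L}}{1-\sqrt{\gamma(1-\alpha\mu)}}\ge\kappa r.$$
The rate is the slower of $\sqrt{\gamma(1-\alpha\mu)}$ and the rate of $\varepsilon_k$.

The table compares the resulting guarantees for the four algorithms treated in [1] with ours.

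| Algorithm | Robustness required | Error bound | Consensus |
|---|---|---|---|
| SDMMFD | $(2d+1)F+1$ | $O(\kappa\sqrt d\,r^*)$ | approximate |
| SDFD | $2F+1$ | $O(\kappa\sqrt d\,r^*)$ | not shown |
| CWTM | $2F+1$ | only if $d(1-1/\kappa)<1$ | approximate |
| RVO | grows with $dF$ | $O(\kappa r^*)$ | approximate |
| **Theorem 2** | $2F+1$ | $(K+3)r^*$ | exact |

How the optimal radius depends on $r^*$, $\mu$ and $L$ is posed as an open problem in [1, §5.4].

### Other prior work

Hendrickx and Rabbat [2] showed that the minimizer of a sum can lie at distance of order $\sqrt\kappa\,r^*$ from the local minimizers, and studied its sensitivity to one summand. For $\kappa\ge3$ and $\alpha\le1/L$, they also showed that gradient steps preserve a ball of radius $(1+\sqrt{2\kappa})r$. Zamani, Glineur and Hendrickx [3] proved the following tight localization, which we use (it is immediate when $\kappa=1$):
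$$x_i^*\in B(c,r)\ \text{ for all } i\in\mathcal R\quad\Longrightarrow\quad \|x^*-c\|\le Kr. \tag{3}$$

Tight Byzantine error bounds are known when there is a trusted server and heterogeneity is measured by gradient dissimilarity [4]. The peer-to-peer method RESIST [5] treats attacks on links, with a residual expressed through gradient discrepancies.

Scalar resilient consensus on $(2F+1)$-robust graphs is due to LeBlanc et al. [6]. Running it in each coordinate inflates the enclosing ball by a factor of up to $\sqrt d$. Agreement inside the convex hull requires $N>(d+1)F$, even on complete graphs [7]. Relaxed validity conditions avoid this requirement [8], and recent work obtains constant inflation of the enclosing ball with dimension-free resilience [9]. To my knowledge, those results concern a server or a fully connected network, and no such result was known for arbitrary robust directed graphs.

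## 2. New results

For $\alpha>0$ put
$$\tau=\frac{\alpha(L+\mu)}2,\qquad q=|1-\tau|+\sigma\tau=\max\{|1-\alpha\mu|,\,|1-\alpha L|\},$$
and define
$$\Psi(S)=\max\big\{\|(1-\tau)x+\tau p\|+\sigma\tau\|x-p\| \;:\; x,p\in\mathbb R^2,\ \|x\|\le S,\ \|p\|\le r\big\}.$$

**Theorem 1 (sharp form of the theorem of [1]).** Assume (1), with any $\gamma\ge0$ and $\alpha>0$ such that $\rho:=q\sqrt\gamma<1$. Then $R=\Psi(\sqrt\gamma R)$ has a unique solution $R_\sharp\ge0$. With $R_0=\max_{j\in\mathcal R}\|x_j[0]-c\|$, every regular agent satisfies
$$\|x_i[k]-x^*\|\le R_\sharp+Kr+\rho^kR_0+q\sum_{s<k}\rho^{k-1-s}|\varepsilon_s|. \tag{4}$$
Moreover:

- **(a)** Under (2), we have $\rho=\sqrt\gamma(1-\alpha\mu)<1$ and $R_\sharp+Kr\le 2R^*\sqrt{\alpha\mu}\le 2R^*/\sqrt\kappa$.
- **(b)** If $\gamma=1$, $\kappa>1$ and $\alpha\le1/L$, then
$$R_\sharp=r\sqrt{\frac{K^2-\tau}{1-\tau}}\le r\sqrt{\frac{\kappa+1}2}.$$
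- **(c)** Let $d\ge2$ and $r>0$. No radius smaller than $R_\sharp+Kr$ is valid for all systems satisfying (1). If instead $q\sqrt\gamma\ge1$, some system satisfying (1) has unbounded states.

In particular, for $\gamma=1$ and $\alpha\to0$, our radius tends to $2Kr$, whereas $R^*\to\infty$.

The next theorem is the main result. Let $\lambda<1$ be a convergence rate of scalar resilient consensus on the graph. It is defined precisely after Lemma 7 and does not depend on $d$ or $\kappa$.

**Theorem 2 (dimension-free error with exact consensus).** Fix $\Lambda>1$, $\zeta>\Lambda^2/(\Lambda^2-1)$ and $0<\alpha<2/L$. For all $N$ and $d$ there is a deterministic algorithm, using no knowledge of the graph beyond $N$, with the following properties.

In each round, an agent takes one gradient step, broadcasts at most $C(\Lambda,\zeta)\,dN^\zeta$ real numbers, and obtains its estimate $z_i[k]$ from one convex quadratic program of polynomial size.

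On every $(2F+1)$-robust graph and in every execution, there is a point $z_\infty$ such that:

1. $\|z_i[k]-z_\infty\|=O(\nu^k)$ for every regular $i$ and every $\nu\in(\max\{q,\lambda\},1)$.
2. $\|z_\infty-c\|\le2\Lambda r$ for every ball $B(c,r)$ containing the regular minimizers. Consequently,
$$\|z_\infty-x^*\|\le(K+2\Lambda)r^*.$$

If local computation is unrestricted, $2\Lambda$ can be replaced by $\sqrt2\Lambda$, with convergence $O(\nu^{k/2})$.

For example, $\Lambda=3/2$ gives error $(K+3)r^*$ with messages of length $O(dN^2)$. Any known upper bound on $N$ can be used in its place. The constant in $O(\nu^k)$ may depend on the instance, but not on the Byzantine messages.

For lower bounds we allow any deterministic algorithm. Agents may know the graph, $F$, $\mu$, $L$ and their own entire cost, and may use unlimited memory and communication. The *error* of an execution is $\max_{i\in\mathcal R}\limsup_k\|z_i[k]-x^*\|$. An algorithm has *ratio* $E$ on a graph if its error is at most $Er^*$ in every execution.

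**Theorem 3 (lower bounds).** Let $d\ge2$.

- **(a)** For every $F\ge1$ and $\epsilon>0$, there is an undirected $(2F+1)$-robust graph on which no algorithm has ratio below $K+1-\epsilon$.
- **(b)** On every graph with $N\ge F+2$, no algorithm has ratio below $\frac K9\min\{1,\kappa F/N\}$. This holds even with at most $F$ Byzantine agents in total.

These results answer the question of [1]. For $d\ge2$, let $E^*$ be the supremum, over $(2F+1)$-robust graphs, of the infimum of the ratios of algorithms that reach consensus. Letting $\Lambda\downarrow1$ in Theorem 2 gives
$$\boxed{K+1\le E^*\le K+\sqrt2.}$$
Thus the optimal radius is $(\frac12\sqrt\kappa+O(1))r^*$, uniformly in $d$ and $F$. By part (b), when $\kappa\ge N/F$ our algorithm is also optimal up to an absolute constant on each individual robust graph.

If consensus is not required, the optimal ratio is exactly $K+1$, because by (3) each agent achieves it by minimizing its own cost. The difficulty in Theorem 2 is to reach agreement at only a constant additive cost.

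## 3. Gradient steps and the proof of Theorem 1

Let $f$ be $\mu$-strongly convex with $L$-Lipschitz gradient and minimizer $p$. The standard inequality
$$(L+\mu)\langle\nabla f(x),x-p\rangle\ge\|\nabla f(x)\|^2+L\mu\|x-p\|^2$$
rearranges to $\|\nabla f(x)-\frac{L+\mu}2(x-p)\|\le\frac{L-\mu}2\|x-p\|$; this form is also used in [3]. Hence
$$x-\alpha\nabla f(x)=(1-\tau)x+\tau p+e,\qquad \|e\|\le\sigma\tau\|x-p\|. \tag{5}$$
In particular, a gradient step multiplies the distance to $p$ by at most $q$.

For a symmetric orthogonal matrix $P$, define
$$f_{p,P}(x)=\tfrac{L+\mu}4\,(x-p)^T(I-\sigma P)(x-p).$$
Its Hessian has eigenvalues in $\{\mu,L\}$. For this function, $e=\sigma\tau P(x-p)$ in (5).

**Lemma 4.** The function $\Psi$ is nondecreasing and $q$-Lipschitz. If $\|x\|\le S$ and $\|p\|\le r$, then $\|x-\alpha\nabla f(x)\|\le\Psi(S)$. For $d\ge2$, equality holds for some such $x$ and $p$ and some $f=f_{p,P}$.

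*Proof.* The expression defining $\Psi$ is $q$-Lipschitz in $x$, which gives the first claim. The inequality follows from (5), since $x$ and $p$ span at most two dimensions. For equality, take a maximizing pair $(x,p)$. Choose $P$, a reflection or the identity, so that $P(x-p)$ points in the direction of $(1-\tau)x+\tau p$. ∎

**An extremal pair.** We need two functions attaining (3); compare the example in [2]. In $\mathbb R^2$ let $f_\pm=f_{p_\pm,P_\pm}$, where
$$p_\pm=(1/K,\ \pm\sigma),\qquad P_\pm=\begin{pmatrix}\sigma&\mp1/K\\ \mp1/K&-\sigma\end{pmatrix}.$$
For $d>2$, extend $p_\pm$ by zeros and $P_\pm$ by the identity.

Since $\sigma^2+K^{-2}=1$, the points $p_\pm$ are unit vectors and the matrices $P_\pm$ are orthogonal. Also $Ke_1-p_\pm=\sigma K(\sigma,\mp1/K)$, and $P_\pm$ maps this vector to $\sigma Ke_1$. Therefore $\nabla f_\pm(Ke_1)=\mp\frac{L+\mu}2\sigma e_2$.

It follows that $\frac12(f_++f_-)$ has minimizer $Ke_1$. Its Hessian is diagonal, with first entry
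$$\omega=\tfrac{L+\mu}2(1-\sigma^2)=\frac{2L\mu}{L+\mu}\in[\mu,2\mu]. \tag{6}$$

### Proof of Theorem 1

Translate so that $c=0$. By Lemma 4, the map $R\mapsto\Psi(\sqrt\gamma R)$ is a contraction of $[0,\infty)$, so it has a unique fixed point $R_\sharp$.

Let $R_k=\max_{i\in\mathcal R}\|x_i[k]\|$. Lemma 4 gives $R_{k+1}\le\Psi(\sqrt\gamma R_k+|\varepsilon_k|)$, and hence
$$(R_{k+1}-R_\sharp)_+\le\rho\,(R_k-R_\sharp)_++q|\varepsilon_k|.$$
Iterating and using (3) proves (4).

**(a)** Here $q=1-\alpha\mu$, so $\rho\le\gamma(1-\alpha\mu)<1$. For a quadratic with Hessian $H$, the gradient step equals $(I-\alpha H)x+\alpha Hp$. In an eigenbasis of $H$, each coordinate is a convex combination of the corresponding coordinates of $x$ and $p$. Since $\Psi$ is attained by a quadratic, convexity of the square gives
$$\Psi(S)^2\le(1-\alpha\mu)S^2+\alpha Lr^2.$$

Put $g=1-\gamma(1-\alpha\mu)\in(0,\alpha\mu]$. Then $R_\sharp\le r\sqrt{\alpha L/g}$, and also $Kr\le\sqrt\kappa\,r\le r\sqrt{\alpha L/g}$. On the other hand, $1-\sqrt{1-g}\le g$ gives $R^*\ge r\sqrt{\alpha L}/g$. Thus $R_\sharp+Kr\le2R^*\sqrt g$, which proves (a).

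**(b)** Put $a=1-\tau$. Since $\alpha L\le1$, we have $a\ge\sigma\tau>0$. For $u=\|ax+\tau p\|$ and $v=\|x-p\|$,
$$u^2+a\tau v^2=a\|x\|^2+\tau\|p\|^2.$$
By Cauchy–Schwarz,
$$(u+\sigma\tau v)^2\le(1+\sigma^2\tau/a)(aS^2+\tau r^2),$$
with equality if $\|x\|=S$, $\|p\|=r$ and $av=\sigma u$. The right side equals $S^2$ when
$$S^2=r^2\frac{a+\sigma^2\tau}{a(1-\sigma^2)}=r^2\frac{K^2-\tau}{1-\tau}.$$

Fix this $S$, which satisfies $S\ge r$, and take $\|x\|=S$ and $\|p\|=r$. If $x$ and $p$ point in opposite directions, then $\sigma u=\sigma|aS-\tau r|\le a(S+r)=av$. If they point in the same direction, then $\sigma u\ge av$ is equivalent to $a(1-\sigma)S\le(a+\sigma\tau)r$. This holds because
$$a^2(1-\sigma)^2S^2=r^2a(a+\sigma^2\tau)\frac{1-\sigma}{1+\sigma}\le r^2(a+\sigma\tau)^2.$$
Some intermediate angle therefore gives $av=\sigma u$. Hence $\Psi(S)=S$, that is, $R_\sharp=S$.

Finally, $(K^2-\tau)/(1-\tau)$ increases with $\tau$ and equals $(\kappa+1)/2$ at $\alpha=1/L$.

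**(c)** Scale so that $r=1$; note that $R_\sharp>0$. By Lemma 4 and a rotation, there are a quadratic $f_0$ with minimizer in the unit ball and a point $x_0$ such that
$$\|x_0\|\le\sqrt\gamma R_\sharp,\qquad x_0-\alpha\nabla f_0(x_0)=-R_\sharp e_1.$$
The filter $\tilde x_i=(\|x_i\|/R_\sharp)\,x_0$ satisfies (1) with $\varepsilon_k=0$. An agent with cost $f_0$ that starts at $-R_\sharp e_1$ stays there. Add $n$ agents with cost $f_+$ and $n$ with cost $f_-$. As $n\to\infty$ we have $x^*\to Ke_1$, so the first agent's error tends to $R_\sharp+K$.

Now suppose $q\sqrt\gamma\ge1$. Choose $h\in\{\mu,L\}$ with $|1-\alpha h|=q$. Take $f_i=\frac h2\|x-e_1\|^2$ and $\tilde x_i=\operatorname{sign}(1-\alpha h)\sqrt\gamma\,x_i$. Then $x_i[k+1]=q\sqrt\gamma\,x_i[k]+\alpha he_1$, which is unbounded when $x_i[0]=0$. ∎

## 4. A linear encoding for coordinate-wise consensus

For a finite set $Y\subset\mathbb R^M$, let
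$$\operatorname{box}(Y)=\prod_{j=1}^M\Big[\min_{y\in Y}y_j,\ \max_{y\in Y}y_j\Big].$$
Coordinate-wise consensus returns a point of this box, and the adversary influences which one. We construct a linear encoding for which every point of the box can be decoded accurately.

Recovering a vector from robust estimates of its projections is a familiar idea in mean estimation [10]. For arbitrary bounded errors in the projections, near-optimal recovery needs exponentially many directions [11]. We avoid this by using the fact that the errors come from only $N$ points. The concentration and net argument follows Milman's proof of Dvoretzky's theorem [12].

**Lemma 5.** Let $\Lambda>1$ and $\zeta>\Lambda^2/(\Lambda^2-1)$. For all $N$ and $d$ there are an integer $M\le C(\Lambda,\zeta)\,dN^\zeta$, a matrix $U\in\mathbb R^{M\times d}$ and a norm $\|\cdot\|_Q$ on $\mathbb R^M$ such that:

1. $\|Uw\|_Q\ge\|w\|$ for all $w\in\mathbb R^d$.
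2. If $X\subset B(c,r)$ has at most $N$ points and $h\in\operatorname{box}(UX)$, then $\|h-Uc\|_Q\le\Lambda r$.
3. The function $Q=\|\cdot\|_Q^2$ is strongly convex and has Lipschitz gradient.

*Proof.* For $b\ge0$ put
$$\psi_b(y)=\operatorname{dist}\big(y,[-b,b]^M\big)=\Big(\sum_j(|y_j|-b)_+^2\Big)^{1/2}.$$
This function is convex and 1-Lipschitz. The key property, checked coordinate by coordinate, is
$$|y_j|\le\max_{i\le N}|y^i_j|\ \text{ for all } j\quad\Longrightarrow\quad\psi_b(y)^2\le\sum_{i\le N}\psi_b(y^i)^2. \tag{7}$$

*Step 1: parameters.* Choose $\Lambda_0\in(1,\Lambda)$ with $\Lambda_0^2/(\Lambda_0^2-1)<\zeta$. Choose $\eta\in(0,1)$ so small that
$$\Lambda_1:=\frac{\Lambda_0+\eta}{1-\eta}\quad\text{satisfies}\quad \eta\Lambda_1<1\quad\text{and}\quad\frac{\sqrt{1+\eta}\,\Lambda_1}{1-\eta\Lambda_1}\le\Lambda. \tag{8}$$

Let $g$ be a standard normal variable with density $\varphi$, and put
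$$m(b)=\mathbb E(|g|-b)_+^2=2\int_0^\infty v^2\varphi(b+v)\,dv.$$
For $t\ge s\ge0$, this integral gives
$$\varphi(s+2)\le m(s)\le1,\qquad m(t)\le e^{-(t^2-s^2)/2}m(s).$$

Define $s>0$ and $t=\Lambda_0s$ by $e^{(t^2-s^2)/2}=18N/\eta^2$. Set
$$a=1+\sqrt{2d\ln(30/\eta)},\qquad M=\Big\lceil\frac{9a^2N}{\eta^2m(s)}\Big\rceil,\qquad A=\frac{2a\sqrt N}{\eta s}.$$
The ceiling at most doubles its argument, so
$$\sqrt{Mm(t)}\le a,\qquad \sqrt{Mm(s)}\ge3a\sqrt N/\eta. \tag{9}$$

Since $s^2/2=\ln(18N/\eta^2)/(\Lambda_0^2-1)$, we have $1/m(s)\le N^{1/(\Lambda_0^2-1)+o(1)}$ as $N\to\infty$, independently of $d$. Together with $a^2=O(d)$, this gives $M\le C(\Lambda,\zeta)\,dN^\zeta$.

*Step 2: a Gaussian matrix.* We use two standard facts [13]. A 1-Lipschitz function of a standard Gaussian vector has variance at most 1. Each of its one-sided deviations from the mean by $u$ has probability at most $e^{-u^2/2}$.

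Let $G\in\mathbb R^{M\times d}$ have independent standard normal entries. For a unit vector $w$, we have $\mathbb E\psi_b(Gw)^2=Mm(b)$, and therefore
$$\sqrt{Mm(b)}-1\le\mathbb E\psi_b(Gw)\le\sqrt{Mm(b)}.$$

Take an $\eta$-net $\mathcal N$ of the unit sphere with $|\mathcal N|\le(3/\eta)^d$. Apply concentration with $u=a-1$, together with (9) and a union bound. With probability at least $1-2\cdot10^{-d}$, every $w\in\mathcal N$ satisfies
$$\psi_t(Gw)\le2a,\qquad\psi_s(Gw)\ge3a\sqrt N/\eta-a\ge As. \tag{10}$$
Fix such a matrix $G$.

The convex hull of $\mathcal N$ contains $B(0,1-\eta)$, because its support function is at least $1-\eta$ on the unit sphere. By convexity of $\psi_t$,
$$\psi_t(Gw)\le2a\qquad\text{whenever }\|w\|\le1-\eta. \tag{11}$$

*Step 3: a first norm.* Define
$$\|y\|_\circ^2=\min_v\big\{\|v\|_\infty^2+A^{-2}\|y-v\|^2\big\}=\min_{b\ge0}\big\{b^2+A^{-2}\psi_b(y)^2\big\}.$$
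This function is convex, even, homogeneous of degree two and positive away from zero, so $\|\cdot\|_\circ$ is a norm. As a Moreau envelope, $\|\cdot\|_\circ^2$ has Lipschitz gradient.

Suppose $\|w_i\|\le1-\eta$ for $i\le N$, and $|y_j|\le\max_i|(Gw_i)_j|$ for all $j$. By (7) and (11),
$$\psi_t(y)^2\le4a^2N=\eta^2s^2A^2.$$
Taking $b=t$ gives $\|y\|_\circ\le s(\Lambda_0+\eta)$. By homogeneity,
$$\max_{i\le N}\|w_i\|\le r\ \text{ and }\ |y_j|\le\max_{i\le N}|(Gw_i)_j|\ \text{ for all } j\quad\Longrightarrow\quad\|y\|_\circ\le s\Lambda_1r. \tag{12}$$
In particular, $\|Gw\|_\circ\le s\Lambda_1\|w\|$ for all $w$.

For $w\in\mathcal N$ we have $\|Gw\|_\circ\ge s$. Indeed, if $b\ge s$, the first term in the minimum is at least $s^2$. If $b<s$, the second term is at least $s^2$ by (10). Approximating a unit vector by a point of $\mathcal N$ now gives
$$\|Gw\|_\circ\ge s(1-\eta\Lambda_1)\|w\|\qquad\text{for all }w. \tag{13}$$

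*Step 4: normalization.* Set
$$U=\frac{G}{s(1-\eta\Lambda_1)},\qquad Q(y)=\|y\|_\circ^2+\frac{\eta}{M+A^2}\|y\|^2.$$
Then $\|\cdot\|_Q=\sqrt Q$ is a norm satisfying property 3, and (13) gives property 1.

For every $v$ we have $\|y\|\le\sqrt M\|v\|_\infty+\|y-v\|$. Cauchy–Schwarz then gives $\|y\|^2\le(M+A^2)\|y\|_\circ^2$, so $Q(y)\le(1+\eta)\|y\|_\circ^2$.

If $h\in\operatorname{box}(UX)$, then $|(h-Uc)_j|\le\max_{x\in X}|(U(x-c))_j|$ for all $j$. Property 2 follows from (12) and (8). ∎

One matrix $U$ works for all sets $X$ simultaneously. The adversary may know $U$, and the costs may depend on it.

**Lemma 6 (decoding).** With $U$ and $Q$ as in Lemma 5, there are maps $D,D':\mathbb R^M\to\mathbb R^d$ such that, for all $h$ and $c$,
$$\|D(h)-c\|\le2\|h-Uc\|_Q,\qquad\|D'(h)-c\|\le\sqrt2\,\|h-Uc\|_Q.$$
The map $D$ is Lipschitz and is computed by a convex quadratic program in $M+d+1$ variables. The map $D'$ is $\frac12$-Hölder on bounded sets.

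*Proof.* Let $D(h)=\arg\min_zQ(h-Uz)$. The minimizer is unique because $Q$ is strongly convex and $U$ is injective. It is found by minimizing
$$b^2+A^{-2}\|h-Uz-v\|^2+\frac\eta{M+A^2}\|h-Uz\|^2$$
over $(z,v,b)$, subject to $-b\le v_j\le b$ for all $j$. For $z=D(h)$,
$$\|z-c\|\le\|Uz-Uc\|_Q\le\|h-Uz\|_Q+\|h-Uc\|_Q\le2\|h-Uc\|_Q.$$

To prove Lipschitz continuity, let $y=h-UD(h)$ and $y'=h'-UD(h')$. Optimality gives $U^T\nabla Q(y)=U^T\nabla Q(y')=0$. If $m_Q$ and $L_Q$ are the strong convexity and smoothness constants of $Q$, then
$$\begin{aligned}
m_Q\|y-y'\|^2&\le\langle\nabla Q(y)-\nabla Q(y'),\,y-y'\rangle\\
&=\langle\nabla Q(y)-\nabla Q(y'),\,h-h'\rangle\le L_Q\|y-y'\|\,\|h-h'\|.
\end{aligned}$$
Thus $UD$ is Lipschitz. Since $U$ is injective, $D$ is Lipschitz too.

For $D'$ we use the classical argument for Jung's theorem; compare [11]. Put $\phi(c)=\|h-Uc\|_Q$ and
$$J_h(z)=\sup_c\big\{\|z-c\|^2-2\phi(c)^2\big\}.$$
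Since $\phi(c)\ge\|c\|-\|h\|_Q$, the supremum is finite. For $z$ and $h$ in bounded sets, it can be restricted to a fixed compact set of points $c$. The function $J_h(z)-\|z\|^2$ is convex, so $J_h$ has a unique minimizer. Call it $D'(h)$.

The required bound is equivalent to $\min J_h\le0$, which says that the balls $B(c,\sqrt2\phi(c))$ have a common point. By compactness it suffices to treat finitely many centres $c_l$. Write $\phi_l=\phi(c_l)$. Property 1 of Lemma 5 gives $\|c_l-c_m\|\le\phi_l+\phi_m$.

Let $z$ minimize $\max_l(\|z-c_l\|^2-2\phi_l^2)$. By optimality, $z=\sum_l\pi_lc_l$ is a convex combination of centres attaining the maximum. The minimum value is therefore
$$\sum_l\pi_l\big(\|z-c_l\|^2-2\phi_l^2\big)=\frac12\sum_{l,m}\pi_l\pi_m\big(\|c_l-c_m\|^2-2\phi_l^2-2\phi_m^2\big)\le0.$$
This proves the bound. Taking $c=0$ shows that $D'$ is bounded on bounded sets.

Finally, $J_h(z)$ is Lipschitz in $h$, uniformly for bounded $h$ and $z$. For $h,h'$ in a bounded set, with $z=D'(h)$ and $z'=D'(h')$, strong convexity gives
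$$2\|z-z'\|^2\le J_h(z')-J_h(z)+J_{h'}(z)-J_{h'}(z')\le C\|h-h'\|.\qquad∎$$

## 5. The algorithm and the proof of Theorem 2

### The scalar filter

In a $(2F+1)$-robust graph, every vertex has at least $2F+1$ in-neighbours. To see this, apply the definition to a singleton and its complement.

Suppose agent $i$ holds a scalar $y_i$. Let $\ell_i$ and $u_i$ be the $(F+1)$-st smallest and $(F+1)$-st largest values it receives, treating missing messages as zero. Define
$$T_i=\tfrac13(y_i+\ell_i+u_i).$$
This is a variant of the filter in [6]. We include the standard convergence argument.

**Lemma 7.** For regular $i$, the value $T_i$ lies between the smallest and largest regular values, and it is 1-Lipschitz in the maximum norm of its inputs. Under the iteration $y_i\leftarrow T_i$, the range (maximum minus minimum) of the regular values is multiplied by at most $1-3^{-N}$ every $N$ rounds.

*Proof.* Any $F+1$ received values include a regular one, and $\ell_i\le u_i$. So $\ell_i$ and $u_i$ both lie between the smallest and largest regular values. Order statistics are 1-Lipschitz in the maximum norm. This proves the first sentence.

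For the second, normalize the initial regular values to have minimum 0 and maximum 1. Put $\theta_t=3^{-t}/2$ and
$$H_t=\{i\in\mathcal R:y_i[t]>1-\theta_t\},\qquad L_t=\{i\in\mathcal R:y_i[t]<\theta_t\}.$$
These sets are disjoint. If one of the three numbers averaged by $i$ is at most $1-\theta_t$, then $i\notin H_{t+1}$. Hence $H_{t+1}\subseteq H_t$, and likewise $L_{t+1}\subseteq L_t$.

Suppose both sets are nonempty. By robustness one of them, say $H_t$, contains a vertex $i$ with $2F+1$ in-neighbours outside it. At least $F+1$ of these are regular, so $\ell_i\le1-\theta_t$ and $i\notin H_{t+1}$. The other case is symmetric.

Thus one of the two sets is empty by time $N-1$. The range is then at most $1-\theta_{N-1}\le1-3^{-N}$. ∎

We let $\lambda\in(0,1)$ be any number such that, for some $C_0$, any $k$ rounds of this iteration multiply the range by at most $C_0\lambda^k$, whatever the Byzantine messages. By Lemma 7, $\lambda=(1-3^{-N})^{1/N}$ is always admissible.

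### The algorithm

Fix $U$ from Lemma 5, with rows $U_j$, and fix any common constant $\Delta>0$. Since $0<\alpha<2/L$, we have $q<1$. Put
$$\delta_k=\Delta\,q^k\max_j\|U_j\|.$$

Each regular agent starts from a point $x_i[0]$ with $\|x_i[0]-x_i^*\|\le\Delta$. Finitely many local gradient steps find such a point, and $\|\nabla f_i(x_i[0])\|\le\mu\Delta$ certifies it. The value of $\Delta$ does not affect the final error bound. The agent sets $y_i[0]=Ux_i[0]$.

In round $k$, agent $i$ does the following.

1. Broadcast $y_i[k]$, and apply the scalar filter in each coordinate to obtain $T_i[k]\in\mathbb R^M$.
2. Set $x_i[k+1]=x_i[k]-\alpha\nabla f_i(x_i[k])$.
3. Let $y_i[k+1]$ be the projection of $Ux_i[k+1]$ onto the cube $T_i[k]+[-\delta_k,\delta_k]^M$.
4. Output $z_i[k+1]=D(y_i[k+1])$.

The correction in step 3 is large enough to remove the initialization error, and it decays fast enough to preserve exact consensus.

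### Proof of Theorem 2

Fix a coordinate $j$, and let $W_k$ be the range of the regular values $y_{ij}[k]$. By step 3,
$$|y_{ij}[k+1]-T_{ij}[k]|\le\delta_k. \tag{14}$$

*Consensus.* Fix $\nu\in(\max\{q,\lambda\},1)$, and choose $n$ with $C_0\lambda^n<\nu^n$. Starting from time $k$, compare the actual execution with the uncorrected scalar iteration that has the same starting values and receives the same Byzantine messages.

By (14) and the Lipschitz property in Lemma 7, corresponding regular values differ by at most $\sum_{s\ge k}\delta_s=\delta_k/(1-q)$. Hence
$$W_{k+n}\le C_0\lambda^nW_k+\frac{2\delta_k}{1-q}.$$
It follows that $W_k=O(\nu^k)$.

By Lemma 7 and (14), all regular values at all times from $k$ onward lie in one interval of length $W_k+2\delta_k/(1-q)$. They therefore converge to a common limit $h_j$, with error $O(\nu^k)$. Let $h=(h_j)_{j\le M}$.

*Location of the limit.* Let $X=\{x_i^*:i\in\mathcal R\}$ and $b_j=\max_{x\in X}(Ux)_j$. By (5), $\|x_i[k]-x_i^*\|\le\Delta q^k$, so $(Ux_i[k])_j\le b_j+\delta_k$.

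We claim that $y_{ij}[k]\le b_j+\delta_k$ for every regular $i$. This holds for $k=0$. If it holds at time $k$, then $T_{ij}[k]\le b_j+\delta_k$, and step 3 gives
$$y_{ij}[k+1]\le\max\big\{T_{ij}[k]-\delta_k,\ (Ux_i[k+1])_j\big\}\le b_j+\delta_{k+1}.$$
Thus $h_j\le b_j$. The lower bound is symmetric, so $h\in\operatorname{box}(UX)$.

*Decoding.* Put $z_\infty=D(h)$. Since $D$ is Lipschitz, $\|z_i[k]-z_\infty\|=O(\nu^k)$. If $X\subset B(c,r)$, Lemmas 5 and 6 give
$$\|z_\infty-c\|\le2\|h-Uc\|_Q\le2\Lambda r.$$
Applying this to the smallest enclosing ball and using (3) gives $\|z_\infty-x^*\|\le(K+2\Lambda)r^*$.

Using $D'$ in step 4 gives the constant $\sqrt2\Lambda$. Its Hölder continuity gives convergence $O(\nu^{k/2})$. ∎

## 6. Proof of Theorem 3

Both parts use the usual indistinguishability argument: Byzantine agents can follow the algorithm faithfully, and then every agent produces the same estimates as if they were regular.

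**(a)** Start with a clique $C$ on $(2F+1)^2$ vertices. Add $2F+1$ vertices, joined to pairwise disjoint subsets of $C$ of size $2F+1$. Then add further vertices, each joined to those first $2F+1$ added vertices, until there are $2n$ vertices outside $C$. All edges are undirected.

The clique is $(2F+1)$-robust, since the smaller of two disjoint subsets omits at least half of its vertices. Adding a vertex $v$ with $2F+1$ neighbours preserves robustness. Indeed, if one of the two test sets is $\{v\}$, then $v$ is the required vertex. Otherwise, apply robustness to the intersections of the two sets with the old graph. So the whole graph is $(2F+1)$-robust.

Give the agents in $C$ the cost $\frac\mu2\|x+e_1\|^2$. Give $n$ outside agents the cost $f_+$ and the other $n$ the cost $f_-$. Let everyone follow the algorithm.

Each vertex of $C$ has exactly one outside neighbour, so $\mathcal R=C$ is allowed by the fault model. In that case $r^*=0$ and $x^*=-e_1$. If the algorithm has a finite ratio, the estimates in $C$ must therefore converge to $-e_1$.

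The same estimates arise when all agents are regular. In that case $r^*\le1$, and (6) gives
$$x^*=\frac{2n\omega K-|C|\mu}{2n\omega+|C|\mu}\,e_1\longrightarrow Ke_1\qquad(n\to\infty).$$
For large $n$, the ratio is at least $K+1-\epsilon$.

**(b)** Choose any set $S$ of $F$ agents and give them the cost $\frac L2\|x\|^2$. Let $m=2\lfloor(N-F)/2\rfloor\ge2$. Among the other agents, give $m/2$ the cost $f_+$ and $m/2$ the cost $f_-$. If one agent remains, give it the cost $\frac\mu2\|x\|^2$. All minimizers lie in the unit ball.

Put $W=m\omega+(N-F-m)\mu$. By (6), $W\le2\mu N$ and $m\omega/W\ge2/3$.

Let everyone follow the algorithm. If $S$ is Byzantine, the target is $K\frac{m\omega}{W}e_1$. If everyone is regular, it is $K\frac{m\omega}{W+FL}e_1$. The distance between these targets is
$$K\,\frac{m\omega}W\cdot\frac{FL}{W+FL}\ \ge\ \frac{2K}3\cdot\frac{\kappa F}{2N+\kappa F}\ \ge\ \frac{2K}9\min\Big\{1,\frac{\kappa F}N\Big\}.$$
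An agent outside $S$ has the same estimates in both executions. In one of them, its error is at least half this distance. ∎

## 7. Scope of the results

- Theorem 2 uses longer messages than the algorithms of [1]. Spreading each broadcast over $\lceil M/d\rceil$ rounds gives messages of $d$ numbers and the same error bound, at a slower geometric rate.
- The matrix $U$ is not explicit. A single Gaussian sample works for all inputs with probability at least $1-2\cdot10^{-d}$.
- Theorem 1(c) shows sharpness for the class defined by (1). A particular filter in that class may do better.
- The leading term of the optimal worst-case radius is determined exactly. With consensus, the additive constant is located in $[1,\sqrt2]$, and its exact value remains open.
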